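# Regenerative Embeddings of Pure-Jump Lévy Processes in the Natural Brownian Filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regenerative embedding represents a Lévy process as a Brownian motion sampled along stopping times at which the sampling rule starts afresh. Vidmar and Warren showed that a Brownian component rules out such an embedding without extra randomness, except for multiples of Brownian motion. They asked which of the remaining Lévy processes have one. We give two partial answers. First, an embedding exists under an Osgood condition on the tail of the Lévy measure. This covers every tail of order $O(x^{-1/2})$, with no assumption on drift, symmetry or density. Second, an embedding exists for a Baire generic Lévy process without Brownian component, and every Lévy process without Brownian component is a sum of two independent embeddable ones.

## 1. Introduction

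### 1.1. Informal description of regenerative embeddings

Let $B$ be a standard Brownian motion and $X$ a real Lévy process. We look for stopping times $\tau_u$, $u\ge0$, such that $(B_{\tau_u})$ has the law of $X$. We make two further demands: the rule must forget its past at each $\tau_u$, and it must use no randomness other than $B$. For example, the first passage times of $B$ to the levels $-u$ embed $X_u=-u$.

If $X$ has finitely many jumps on bounded intervals, they can be produced one after another. Otherwise there is no first jump. Each jump also moves the level from which later excursions of $B$ are measured, so a small early change might alter everything that follows. It is then unclear whether $B$ determines the stopping times.

We work with an auxiliary process $\xi$, driven by $B$ at a rate which depends on the height reached so far in the current excursion of $\xi$. During each excursion, $B$ moves by a prescribed function of the final height. Sampling $B$ at the zeros of $\xi$ therefore gives a Lévy process of our choice. The task is to show that $\xi$ is a function of $B$.

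### 1.2. Historical review

Monroe [6] proved that every semimartingale is a time change of a Brownian motion, in a filtration which may be larger than the Brownian one. Vidmar and Warren [13] introduced regenerative time changes. They proved that, in the natural filtration, these cannot embed a Lévy process with a Brownian component unless it is a multiple of Brownian motion. They also gave examples of embeddings, among them spectrally one-sided stable processes obtained from squared Bessel processes. In [13, Section 1.1] they ask whether all, or else which, Lévy processes without Brownian component can be embedded. One strategy they suggest is to use the zeros of a strong solution of a stochastic equation, and we follow it.

The martingales which turn an excursion height into a displacement go back to Azéma and Yor [1]; see the survey [8]. Pathwise uniqueness was studied in [5, 7] for coefficients of bounded variation, and in [3, 9] for equations involving running extrema. In our equation the extremum is reset at every zero, and the coefficient may have infinitely many discontinuities. Our last step towards uniqueness is a stochastic Gronwall–Bihari inequality in the spirit of [4, 12], which we prove directly. For embeddings of a single distribution, the density of non-randomized stopping times among randomized ones is treated in [2].

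### 1.3. Overview of the paper

In Section 2 we reduce the problem to strong solvability of an equation. In Section 3 we prove pathwise uniqueness by comparing the level crossings of two solutions. This gives Theorem 3.1, which covers, in particular, all processes without Brownian component whose Blumenthal–Getoor index is less than $1/2$. In Section 4 we drop all restrictions on the small jumps and prove the genericity and decomposition results, Theorem 4.1. The Appendix contains the Gronwall-type lemma.

These results answer the question of [13] only in part. We do not decide whether *every* Lévy process without Brownian component is embeddable, and we do not claim that the exponent $1/2$ is optimal.

## 2. Background and Definitions

### 2.1. Notation

Let $\mathcal C$ be the space of continuous paths $x:[0,\infty)\to\mathbb R$ with $x_0=0$, and let $\operatorname{dist}$ be a bounded metric for locally uniform convergence. Put $\theta_tx=x_{t+\cdot}-x_t$ and $x^*_t=\max_{s\le t}|x_s|$. For $\varepsilon\in\{0,1\}$, define
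$$(\Gamma_\varepsilon x)_t=x_t-\varepsilon\min_{s\le t}x_s,\qquad\text{so that}\qquad(\Gamma_\varepsilon x-\Gamma_\varepsilon y)^*\le2(x-y)^*.\tag{2.1}$$
Let $g(t)$ be the last zero of $x$ in $[0,t]$. We write $\hat x_t$ for the maximum of $x$ on $[g(t),t]$ if $x_t\ge0$, and for its minimum there if $x_t<0$.

Lebesgue measure is denoted by $\operatorname{mes}$. For a Lévy measure $\nu$ and $x,y>0$, put
$$\bar\nu(x)=\nu(\{|z|>x\}),\quad\bar\nu_+(x)=\nu((x,\infty)),\quad\bar\nu_-(x)=\nu((-\infty,-x)),\quad q_\pm(y)=\operatorname{mes}\{x>0:\bar\nu_\pm(x)>y\}.$$
The functions $q_\pm$ are nonincreasing and vanish at infinity, and
$$q_\pm(y)>x\iff y<\bar\nu_\pm(x).\tag{2.2}$$
Thus, away from the value $0$, the maps $q_+$ and $-q_-$ carry Lebesgue measure to the restrictions of $\nu$ to the two half-lines.

### 2.2. Definition of embeddability

**Definition 2.1** (see [13]). Let $(\mathcal F_t)$ be the augmented natural filtration of $B$. Let $\tau=(\tau_u)_{u\ge0}$ be a nondecreasing, right-continuous family of finite $(\mathcal F_t)$-stopping times, not identically zero. It is *regenerative* if, for each $u$, the pair $(\tau_{u+\cdot}-\tau_u,\theta_{\tau_u}B)$ is independent of $\mathcal F_{\tau_u}$ and has the law of $(\tau,B)$. A Lévy process is *embeddable* if it has the law of $(B_{\tau_u})_{u\ge0}$ for such a family.

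If $X$ is embeddable, so are $-X$ and $(X_{cu})_{u\ge0}$ for $c>0$.

### 2.3. Digression into excursion theory

Let $Y$ be a continuous local martingale with $Y_0=0$, whose bracket increases strictly to infinity. Put
$$\xi=\Gamma_\varepsilon Y,\qquad\Lambda_t=\xi_t^+-\int_0^t1_{\{\xi_s>0\}}\,dY_s,\qquad\lambda_u=\inf\{t:\Lambda_t>u\}.$$
Then $\xi$ is a time change of a Brownian motion if $\varepsilon=0$, and of a reflected Brownian motion if $\varepsilon=1$. The following facts are classical [11, Chapters VI and XII].

The process $\Lambda$ is a local time of $\xi$ at zero, and $Y=\xi-\varepsilon\Lambda$. Let $H_v$ be the signed height of the excursion at local time $v$, when there is one. The points $(v,H_v)$ form a Poisson measure of intensity $dv\,h^{-2}dh$. Here $h$ ranges over $\mathbb R\setminus\{0\}$ if $\varepsilon=0$, and over $(0,\infty)$ if $\varepsilon=1$.

Fix $h>0$ and call $\xi$ *high* at time $t$ if $\hat\xi_t\ge h$. It becomes high on hitting $h$ and remains so until it returns to zero. Let $N^h_t$ be the number of times it has become high in $[0,t]$. Summing the increments of $\xi$ over the high intervals, and then using the definition of $\Lambda$, we get
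$$G^h_t:=\int_0^t1_{\{\hat\xi_s\ge h\}}\,dY_s=\xi_t1_{\{\hat\xi_t\ge h\}}-hN^h_t,\tag{2.3}$$
$$K^h_t:=\int_0^t1_{\{0<\hat\xi_s<h\}}\,dY_s=hN^h_t-\Lambda_t+V^h_t,\qquad V^h_t:=\xi_t1_{\{0<\hat\xi_t<h\}}\in[0,h].\tag{2.4}$$
The variable $N^h_{\lambda_u}$ is Poisson with mean $u/h$. So $K^h$ stopped at $\lambda_u$ is a square-integrable martingale, and its terminal variance is $uh$. It follows that, for Borel $f\ge0$,
$$\mathbb E\int_0^{\lambda_u}f(\hat\xi_s)1_{\{\xi_s>0\}}\,d\langle Y\rangle_s=u\int_0^\infty f(h)\,dh.\tag{2.5}$$
If $\varepsilon=0$, the same statements hold for $-\xi$, with the same $\Lambda$.

### 2.4. The excursion equation

Let $\rho:\mathbb R\to[1/2,\infty)$ be Borel and locally square-integrable. Consider
$$Y_t=\int_0^t\frac{dB_s}{\rho(\hat\xi_s)},\qquad\xi=\Gamma_\varepsilon Y.\tag{2.6}$$
To construct a weak solution, take a Brownian motion $W$, let $R=\Gamma_\varepsilon W$, and put
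$$I_s=\int_0^s\rho(\hat R_r)\,dW_r,\qquad C_s=\langle I\rangle_s,\qquad B=I\circ C^{-1},\qquad Y=W\circ C^{-1}.\tag{2.7}$$
By (2.5), $C$ is finite. It increases strictly to infinity, so $B$ is a Brownian motion in the time-changed filtration, and (2.6) holds. We call (2.7) the *standard solution*. We say that $(\rho,\varepsilon)$ is *strong* if this solution satisfies $Y=F(B)$ a.s. for a Borel map $F:\mathcal C\to\mathcal C$.

The next result also allows us to reassign the jumps attached to large excursions.

**Proposition 2.2.** *Suppose that $(\rho,\varepsilon)$ is strong. Let $\psi:\mathbb R\to\mathbb R$ be Borel and vanish on $[-h_0,h_0]$ for some $h_0>0$. Then the following process, computed from the standard solution, is embeddable:*
$$X_u=B_{\lambda_u}+\sum_{v\le u}\psi(H_v).\tag{2.8}$$

*Proof. Step 1: Shifts.* The process $Y=F(B)$ is adapted to a filtration in which $B$ is a Brownian motion. Conditioning on this filtration at time $t$ shows that $Y_t$ is a function of $B|_{[0,t]}$. Hence $Y$, $\xi$ and $\Lambda$ are $(\mathcal F_t)$-adapted functionals of $B$.

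If we restart $W$ at its inverse local time $C^{-1}(\lambda_u)$, the construction (2.7) produces $(\theta_{\lambda_u}B,\theta_{\lambda_u}Y)$. This pair therefore has the law of $(B,Y)$, and so, for each $u$,
$$F(\theta_{\lambda_u}B)=\theta_{\lambda_u}F(B)\quad\text{a.s.}\tag{2.9}$$

*Step 2: Cycles.* Let $T$ be the end of the first excursion of $\xi$ whose signed height $H$ satisfies $|H|>h_0$. Put
$$U=\Lambda_T,\qquad T'=\inf\{t\ge T:B_t=B_T+\psi(H)\}.$$
These are finite functionals of $B$. Starting from $S_0=0$ and $A_0=0$, define
$$B^n=\theta_{S_n}B,\qquad S_{n+1}=S_n+T'(B^n),\qquad A_t=A_{S_n}+\Lambda_{(t-S_n)\wedge T(B^n)}(B^n)\quad(S_n\le t\le S_{n+1}).$$
The cycles are i.i.d., so $S_n\to\infty$ and $A$ is continuous, adapted and unbounded. Let $\tau_u=\inf\{t:A_t>u\}$.

*Step 3: Regeneration.* Fix $u$. On the event $\{A_{S_n}\le u<A_{S_{n+1}}\}$ we have $\tau_u=S_n+\lambda_v(B^n)$, where $v=u-A_{S_n}<U(B^n)$. The variable $v$ is $\mathcal F_{S_n}$-measurable, hence independent of $B^n$.

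Apply (2.9) conditionally on $\mathcal F_{S_n}$. It shows that the solution driven by $\theta_{\tau_u}B$ is the continuation of the solution driven by $B^n$. The two have the same next large excursion, and hence the same end of cycle. Therefore $\tau_{u+\cdot}-\tau_u=\tau(\theta_{\tau_u}B)$ a.s. By the strong Markov property, $\tau$ is regenerative.

*Step 4: The law.* The process $B_\tau$ equals $B_\lambda$ on $[0,U)$ and equals $B_T+\psi(H)$ at $U$. After $U$ it restarts independently of its past. The process (2.8) has the same description, by the strong Markov property of $W$. So the two have the same law. ∎

## 3. Embedding under a Tail Condition

### 3.1. Main results

For a Lévy measure $\nu$, define
$$\omega_\nu(z)=z+\int_0^1\frac{z\,\bar\nu(x)^2}{1+z\,\bar\nu(x)}\,dx,\qquad z\ge0.$$

**Assumption 3.1.** We have $\int_0^1\bar\nu(x)\,dx<\infty$ and $\int_0^1dz/\omega_\nu(z)=\infty$.

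This only restricts the size of the tail near zero. The measure $\nu$ may be singular or atomic, and the assumption is unchanged if $\nu$ is multiplied by a positive constant.

**Theorem 3.1.** *Let $X$ be a Lévy process without Brownian component whose Lévy measure satisfies Assumption 3.1. Then $X$ is embeddable.*

By [13, Theorem 3.2], an embeddable process with a nonzero Brownian component is a multiple of Brownian motion. This gives a complete classification in the present class.

**Corollary 3.2.** *A Lévy process whose Lévy measure satisfies Assumption 3.1 is embeddable if and only if it has no Brownian component or is a multiple of Brownian motion.*

**Example 1.** If $\int_0^1\bar\nu(x)^2dx<\infty$, then $\omega_\nu(z)=O(z)$ and the assumption holds. This includes all Lévy measures with Blumenthal–Getoor index less than $1/2$.

**Example 2.** If $\bar\nu(x)=O(x^{-1/2})$ near zero, splitting the integral at $x=z^2$ gives $\omega_\nu(z)=O(z\log(1/z))$. Again the assumption holds. For instance, the driftless semistable subordinator with $\nu=\sum_{k\in\mathbb Z}2^k\delta_{4^{-k}}$ is embeddable.

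Call $\omega:[0,\infty)\to[0,\infty)$ an *Osgood modulus* if it is continuous, increasing, concave, $C^1$ on $(0,\infty)$, and
$$\omega(0)=0,\qquad\omega(z)\ge z,\qquad\int_0^1dz/\omega(z)=\infty.$$
Under Assumption 3.1, $\omega_\nu$ is an Osgood modulus. The main step towards Theorem 3.1 is the following.

**Theorem 3.3.** *Let $m$ be a signed measure on $(0,\infty)$ with total variation $\kappa\le1/72$. Suppose that, for a constant $c$ and an Osgood modulus $\omega$,*
$$\int\min(1,z/h)\,|m|(dh)\le c\,\omega(z),\qquad z\ge0.\tag{3.1}$$
*Put $\rho(x)=1+m((0,x])$ for $x>0$, and $\rho(x)=1$ for $x\le0$. Then pathwise uniqueness holds for (2.6), for both values of $\varepsilon$. In particular, $(\rho,\varepsilon)$ is strong.*

### 3.2. Proof of Theorem 3.3

Take two solutions $Y,Y'$ on one filtered space, driven by the same Brownian motion $B$. Primes refer to the second solution. Put $Z=Y-Y'$ and $D=(\xi-\xi')^*$, so that $D\le2Z^*$ by (2.1). We use the stochastic Fubini theorem for bounded integrands and finite measures [10, Theorem IV.64]. It gives
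$$B=\int\rho(\hat\xi)\,dY=Y+\int G^h\,m(dh),\qquad\text{hence}\qquad Z=-\int(G^h-G'^h)\,m(dh).\tag{3.2}$$
In Steps 1–3 we fix $h$ and omit it from the notation.

*Step 1: Comparing crossings.* Let $s_1<s_2<\cdots$ be the times at which at least one of $\xi,\xi'$ becomes high or ceases to be high. They are stopping times tending to infinity, and $G=G'=0$ on $[0,s_1]$. For $r\in[s_i,s_{i+1}]$, let $\delta$ be the increment of $G-G'$ over $[s_i,r]$. We claim that
$$|\delta|\le2D_r+\eta_i\delta,\tag{3.3}$$
where $\eta_i\in\{-1,0,1\}$ is determined at time $s_i$.

If neither process is high on $[s_i,s_{i+1})$, then $\delta=0$. If both are, then $\delta$ is an increment of $\xi-\xi'$. In these cases take $\eta_i=0$.

Suppose that only $\xi$ is high. Then $\delta=\xi_r-\xi_{s_i}$, with $\xi_r\ge0$ and $\xi'_r\le h$. At least one of the following holds.

- The process $\xi$ became high at $s_i$. Then $\xi_{s_i}=h$, so $\delta\le D_r$. Thus $|\delta|=2\delta^+-\delta\le2D_r-\delta$.
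- The process $\xi'$ ceased to be high at $s_i$. Then $\xi'_{s_i}=0$, so $\delta\ge-\xi_{s_i}\ge-D_r$. Thus $|\delta|=2\delta^-+\delta\le2D_r+\delta$.

The case where only $\xi'$ is high is symmetric. This proves (3.3).

Let $\eta$ equal $\eta_i$ on $(s_i,s_{i+1}]$ and $0$ on $[0,s_1]$. Summing (3.3) gives
$$|G_t-G'_t|\le\int_0^t\eta\,d(G-G')+2D_t+2\sum_{s_i\le t}D_{s_i}.$$
Recall that $D$ is nondecreasing. At a time when $\xi$ ceases to be high, bound $D$ by its value at the next time $\xi$ becomes high, or by $D_t$ if this does not happen by time $t$. Do the same for $\xi'$. The last sum is then at most $2D_t+2\int_0^tD\,d(N+N')$, and so
$$|G_t-G'_t|\le\int_0^t\eta\,d(G-G')+6D_t+4\int_0^tD\,d(N+N').\tag{3.4}$$

*Step 2: Low levels.* We use (3.4) only up to $\sigma=\inf\{t:D_t\ge h\}$. By (2.3),
$$G-G'=\zeta-h(N-N'),\qquad\zeta=\xi1_{\{\hat\xi\ge h\}}-\xi'1_{\{\hat\xi'\ge h\}}.$$
A process which is not high lies below $h$, so $|\zeta|\le D+h$. For $t>\sigma$, the increment of $G-G'$ over $[\sigma,t]$ is therefore at most $4D_t+h\int_{(\sigma,t]}d(N+N')$ in absolute value. With $f=D\wedge h$, we obtain for all $t$
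$$|G_t-G'_t|\le\int_0^{t\wedge\sigma}\eta\,d(G-G')+10D_t+4\int_0^tf\,d(N+N').\tag{3.5}$$

*Step 3: Replacing crossings by local time.* By (2.4), $hN=\Lambda+K-V$ with $0\le V\le h$. The process $f$ is continuous and nondecreasing, with $f_0=0$. Hence
$$-\int_0^tf\,dV=\int_0^tV\,df-f_tV_t\le hf_t,$$
and therefore
$$\int_0^tf\,dN\le D_t+\int_0^t\frac fh\,d\Lambda+\int_0^t\frac fh\,dK.$$
The same bound holds for $N'$. Substituting in (3.5) gives
$$|G^h_t-G'^h_t|\le M^h_t+18D_t+4\int_0^t\min(1,D_s/h)\,d(\Lambda+\Lambda')_s,\tag{3.6}$$
where
$$M^h_t=\int_0^{t\wedge\sigma}\eta\,d(G-G')+4\int_0^t\frac fh\,d(K+K').$$
Since $f/h\le1$ and $1/\rho\le2$, the integrand of $M^h$ with respect to $B$ is bounded uniformly in $h$. It is jointly measurable in $h$, time and the sample point, being built from hitting times.

*Step 4: Conclusion.* Integrate (3.6) against $|m|$. By stochastic Fubini, $M=\int M^h|m|(dh)$ is a continuous martingale. We have $18\kappa D\le Z^*/2$, and $\omega(D)\le2\omega(Z^*)$ by concavity. So (3.1) and (3.2) yield
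$$|Z_t|\le\tfrac12Z^*_t+M_t+8c\int_0^t\omega(Z^*_s)\,d(\Lambda+\Lambda')_s.$$
Lemma 5.1 in the Appendix gives $Z=0$.

Finally, (2.6) is an Itô equation for $Y$ whose coefficient is a bounded predictable functional of the path. Indeed, replacing $\hat\xi_s$ by $\hat\xi_{s-}$ does not change the integral. By the Yamada–Watanabe theorem [11, Theorem IX.1.7], every solution is strong. ∎

### 3.3. Proof of Theorem 3.1

The process $X$ has bounded variation, so it is a linear drift plus the sum of its jumps. After a change of sign and of time scale, we may assume that the drift is $-\varepsilon$, with $\varepsilon\in\{0,1\}$.

*Step 1: Assigning jumps to heights.* We interleave the two signs along dyadic blocks. For $h>0$, write $y=1/h$ and, for $j\in\mathbb Z$, put
$$\phi(h)=\begin{cases}q_+(y-2^j),&2\cdot2^j\le y<3\cdot2^j,\\-q_-(y-2^{j+1}),&3\cdot2^j\le y<4\cdot2^j.\end{cases}$$
In each line the argument of $q_\pm$ runs through $[2^j,2^{j+1})$. By (2.2), the image of $h^{-2}dh$ under $\phi$ equals $\nu$ away from zero.

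Take $J$ with $2^J\ge\bar\nu(1)$ and put $h_0=2^{-J-1}$. Let $\phi_0$ be the right-continuous version of $\phi1_{(0,h_0]}$, and let $\psi=\phi1_{(h_0,\infty)}$. Then $\phi=\phi_0+\psi$ on $(0,\infty)$ outside a countable set.

*Step 2: Estimating the variation.* For $j\ge J$, put
$$a_j=\operatorname{mes}\{x\in(0,1):\bar\nu(x)>2^j\}.$$
The $j$-th block contributes to $\phi_0$ two monotone pieces of constant sign. They are bounded by $a_j$ and supported in $[2^{-j-2},2^{-j-1}]$. Their total variation, including the jumps at the endpoints, is at most $4a_j$.

Define $m(dh)=-h^{-1}\phi_0(dh)$. Summing geometric series under the integral sign gives
$$\kappa\le\sum_{j\ge J}4a_j2^{j+2}\le32\int_0^1\bar\nu\,1_{\{\bar\nu>2^J\}}\,dx,$$
$$\int\min(1,z/h)\,|m|(dh)\le\sum_{j\ge J}4a_j\min(2^{j+2},z4^{j+2})\le88\int_0^1\min(\bar\nu,z\bar\nu^2)\,dx\le176\,\omega_\nu(z).$$
Choose $J$ so large that $\kappa\le1/72$. Theorem 3.3 shows that the corresponding pair $(\rho,\varepsilon)$ is strong.

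*Step 3: Identifying the process.* At time $\lambda_u$ we have $Y=-\varepsilon u$ and $G^h=-hN^h$. Also $\phi_0(0+)=0$. Thus (3.2) gives
$$B_{\lambda_u}=-\varepsilon u-\int hN^h_{\lambda_u}\,m(dh)=-\varepsilon u+\sum_{v\le u,\ H_v>0}\phi_0(H_v).$$
The interchange of sum and integral is valid because $\mathbb E\int hN^h_{\lambda_u}|m|(dh)=u\kappa<\infty$. The process (2.8) now has drift $-\varepsilon$ and Lévy measure $\nu$. Proposition 2.2 completes the proof. ∎

## 4. Generic Lévy Processes

### 4.1. Main results

Put $\chi(x)=\max(-1,\min(x,1))$. We describe a Lévy process without Brownian component by the pair $p=(b,\nu)$ in
$$\log\mathbb E\,e^{iaX_1}=iab+\int\big(e^{iax}-1-ia\chi(x)\big)\,\nu(dx).$$
The set $\mathcal L$ of all such pairs is complete under the metric
$$d(p,p')=|b-b'|+\int(x^2\wedge1)\,|\nu-\nu'|(dx).$$
Pairs with finite $\nu$ are dense in $\mathcal L$.

**Theorem 4.1.** *(a) The embeddable processes contain a dense $G_\delta$ subset of $\mathcal L$.*

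*(b) Every Lévy process without Brownian component is the sum of two independent embeddable Lévy processes. Their Lévy measures can be taken to be restrictions of the original one to complementary sets.*

**Corollary 4.2.** *For each $\beta\in[0,2]$, there is an embeddable process with purely atomic Lévy measure and Blumenthal–Getoor index $\beta$.*

Indeed, apply (b) to any purely atomic measure of index $\beta$. One of the two parts has the same index.

*Remark 4.1.* By (b), all Lévy processes without Brownian component are embeddable if and only if the embeddable ones among them are closed under independent sums.

### 4.2. A continuous family of weak solutions

From now on $\varepsilon=0$. For $p=(b,\nu)$ and $h,x>0$, put
$$\varphi_\pm(h)=q_\pm(1/h)\wedge1,\qquad f_\pm(x)=\int_{(x,\infty)}h^{-1}\,\varphi_\pm(dh).$$
The functions $\varphi_\pm$ are nondecreasing and vanish at $0+$. We take their right-continuous versions. With $b^\pm=\max(\pm b,0)$, define $\rho_p(0)=1$ and
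$$\rho_p(x)=1+b^-+f_+(x),\qquad\rho_p(-x)=1+b^++f_-(x),\qquad x>0.$$

Fix one of the two signs, omit it, and take a second pair $p'$. By Tonelli's theorem,
$$\int_0^\infty ff'\,dx=\iint\frac{\varphi(dh)\,\varphi'(dk)}{\max(h,k)}=\int_0^\infty\varphi\varphi'\,h^{-2}dh.$$
In particular $f\in L^2$. Moreover, by (2.2),
$$\|f-f'\|_2^2=\int(\varphi-\varphi')^2\frac{dh}{h^2}\le\int|\varphi^2-\varphi'^2|\frac{dh}{h^2}=\int_0^12x\,|\bar\nu_\pm(x)-\bar\nu'_\pm(x)|\,dx\le d(p,p').\tag{4.1}$$

Let $(B^p,Y^p)$ be the standard solution (2.7) with coefficient $\rho_p$. We use the same $W$ for all $p$.

**Lemma 4.3.** *If $(\rho_p,0)$ is strong, then the process with parameters $p$ is embeddable.*

*Proof.* We evaluate $I=\int\rho_p(\hat W)\,dW$ at the inverse local time $\lambda_u$ of $W$. There the integrals of $1_{\{W>0\}}$ and $1_{\{W<0\}}$ equal $-u$ and $u$. So the constant parts of $\rho_p$ contribute $bu$.

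For $r>0$, replace $\varphi_+$ by $\varphi^r=(\varphi_+-\varphi_+(r))^+$, and $f_+$ by the corresponding $f^r$. By (2.4) and stochastic Fubini,
$$\int_0^{\lambda_u}f^r(\hat W)1_{\{W>0\}}\,dW=\int(hN^h_{\lambda_u}-u)\frac{\varphi^r(dh)}h=\sum_{v\le u,\ H_v>0}\varphi^r(H_v)-u\int\varphi^r(h)\frac{dh}{h^2}.$$
As $r\downarrow0$, the left side converges in $L^2$ by (2.5). The right side converges in $L^2$ to the compensated Poisson integral of $\varphi_+$. Negative excursions are treated by symmetry.

Put $\phi(h)=q_+(1/h)$ and $\phi(-h)=-q_-(1/h)$ for $h>0$. We have shown that $I_{\lambda_u}$, which is $B^p$ sampled at the inverse local time of $Y^p$, equals $bu$ plus the compensated Poisson integral of $\chi\circ\phi$. The function $\psi=\phi-\chi\circ\phi$ vanishes near zero. By (2.2), the process (2.8) has parameters $p$. Now apply Proposition 2.2. ∎

**Lemma 4.4.** *The map $p\mapsto(B^p,Y^p)$ is continuous in probability, with values in $\mathcal C\times\mathcal C$.*

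*Proof.* Let $p'\to p$. By (2.5) and (4.1), $\int_0^t(\rho_{p'}-\rho_p)^2(\hat W_s)\,ds\to0$ in probability for each $t$. Hence the processes $I$ and $C$ in (2.7) converge locally uniformly in probability. Since $\rho_p,\rho_{p'}\ge1$, the inverses of the clocks are 1-Lipschitz, and they converge in the same sense. Composition gives the result. ∎

**Lemma 4.5.** *If $\nu$ is finite, then $(\rho_p,0)$ is strong.*

*Proof.* For some $h_1>0$, the function $\rho=\rho_p$ is constant on each of $(0,h_1]$ and $[-h_1,0)$. Let $\alpha$ be the first time when $|\xi|=h_1$. Up to $\alpha$, the process $\xi=Y$ solves a driftless equation whose diffusion coefficient is a positive constant on each half-line. By Nakao's theorem [7], pathwise uniqueness holds for a diffusion coefficient which is bounded, bounded away from zero, and locally of bounded variation. Hence $\xi|_{[0,\alpha]}$ is a measurable function of $B$.

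Suppose that $\xi_\alpha=h_1$; the other sign is symmetric. Until the next zero of $\xi$, we have the Azéma–Yor identity, which here follows from (2.3) and integration by parts:
$$B_t-B_\alpha=\int_{h_1}^{\hat\xi_t}\rho(y)\,dy-\rho(\hat\xi_t)(\hat\xi_t-\xi_t).$$
The running maximum of the left side equals the integral on the right. So $B$ determines first $\hat\xi_t$ and then $\xi_t$.

At the next zero we repeat the argument. By continuity of $\xi$, finitely many repetitions cover any bounded time interval. ∎

### 4.3. Proof of Theorem 4.1

*Step 1: The distance from being strong.* Define
$$\Delta(p)=\inf_F\ \mathbb E\operatorname{dist}(Y^p,F(B^p)),$$
where the infimum is over continuous maps $F:\mathcal C\to\mathcal C$. By Lemma 4.4, each expectation is continuous in $p$. Thus $\Delta$ is upper semicontinuous.

If $\Delta(p)=0$, then $Y^p$ is a limit in probability of functions of $B^p$, so $(\rho_p,0)$ is strong. Conversely, by the theorems of Lusin and Dugundji, a Borel map $\mathcal C\to\mathcal C$ agrees with a continuous one outside a set of arbitrarily small Wiener measure. So $\Delta(p)=0$ whenever $(\rho_p,0)$ is strong.

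*Step 2: Part (a).* The set $\{\Delta=0\}=\bigcap_n\{\Delta<1/n\}$ is a $G_\delta$. It is dense by Lemma 4.5, and its elements are embeddable by Lemma 4.3.

*Step 3: Part (b).* Fix $p=(b,\nu)$. We choose radii $\infty=r_0>r_1=1>r_2>\cdots$ tending to zero. Let $\nu_k$ be the restriction of $\nu$ to $\{r_{k+1}<|x|\le r_k\}$, and put
$$p_k=(b_k,\ \nu_k+\nu_{k-2}+\cdots),\qquad k\ge0,$$
where $b_k=b$ for even $k$ and $b_k=0$ for odd $k$.

Suppose that $r_1,\dots,r_{k+1}$ have been chosen. They determine $p_k$, whose Lévy measure is finite. Thus $\Delta(p_k)=0$, and there is $\delta_k>0$ such that $\Delta<1/(k+1)$ on the ball of radius $\delta_k$ about $p_k$. Choose $r_{k+2}<r_{k+1}/2$ so small that
$$\int_{\{|x|\le r_{k+2}\}}x^2\,\nu(dx)<\delta_k.$$

Now put
$$p^{\rm even}=\Big(b,\sum_{k\text{ even}}\nu_k\Big),\qquad p^{\rm odd}=\Big(0,\sum_{k\text{ odd}}\nu_k\Big).$$
For every even $k$ we have $d(p^{\rm even},p_k)<\delta_k$, and so $\Delta(p^{\rm even})=0$. In the same way, $\Delta(p^{\rm odd})=0$. Both processes are embeddable by Lemma 4.3, and their independent sum has parameters $p$. ∎

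## 5. Appendix

**Lemma 5.1.** *Let $Z$, $M$, $A$ be continuous adapted processes starting from zero, where $M$ is a local martingale and $A$ is nondecreasing. Let $\omega$ be an Osgood modulus. If, a.s. for all $t$,*
$$|Z_t|\le\tfrac12Z^*_t+M_t+\int_0^t\omega(Z^*_s)\,dA_s,$$
*then $Z=0$ a.s.*

*Proof.* Put
$$S_t=\max_{s\le t}M_s,\qquad V_t=\int_0^t\omega(Z^*_s)\,dA_s,\qquad U=S+V.$$
Taking maxima in the hypothesis gives $Z^*\le2U$. The hypothesis also gives $M\ge-Z^*/2-V\ge-2U$. Consequently,
$$0\le S-M\le3U,\qquad dV\le2\omega(U)\,dA.\tag{5.1}$$

Fix $\delta>0$. Put $g=1/\omega$, $\Phi(x)=\int_\delta^xg(z)\,dz$, and
$$Q=\Phi(U+\delta)-g(U+\delta)(S-M).$$
Since $(S-M)\,dS=0$, integration by parts gives
$$dQ=g(U+\delta)\,dM+\big[g(U+\delta)-(S-M)g'(U+\delta)\big]\,dV.$$
By concavity, $x\omega'(x)\le\omega(x)$, so $0\le-xg'(x)\le g(x)$. Together with (5.1), this bounds the last term by $4g(U+\delta)\,dV\le8\,dA$. Also $xg(x)\le1$, so $Q\ge\Phi(U+\delta)-3$. As $Q_0=0$, we obtain
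$$\int_0^tg(U_s+\delta)\,dM_s\ge\Phi(U_t+\delta)-3-8A_t.$$

Stop at $T_n=\inf\{t:A_t\ge n\}$. The left side is then a local martingale bounded below, hence a supermartingale. Therefore
$$\mathbb E\int_\delta^{U_{t\wedge T_n}+\delta}\frac{dz}{\omega(z)}\le3+8n.$$
As $\delta\downarrow0$, the integral tends to infinity on $\{U_{t\wedge T_n}>0\}$. By Fatou's lemma this event is null. Letting $n,t\to\infty$ gives $U=0$, and hence $Z=0$. ∎
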